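\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Sect}{Sect}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\begin{document}

\title[Isodiametric Comparison for the First Robin Eigenvalue]{Isodiametric Comparison for the First Robin Eigenvalue of the $p$-Laplacian on Riemannian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under an upper bound $\kappa$ on the sectional curvature, a Cheng-type theorem of Li and Wang compares the first Robin eigenvalue of the $p$-Laplacian on a domain inside a geodesic ball of radius $R$ with that of the model ball of radius $R$. We first show that the enclosing ball is unnecessary. It suffices that the domain have diameter at most $2R$ and contain no pair of cut points, with $2R\le\pi/\sqrt\kappa$ if $\kappa>0$. This holds for all $1<p<\infty$, for Robin parameters of either sign and for the Dirichlet condition, and only the model ball gives equality. We then prove a sharp inequality for pairs of domains, which reduces to the Li--Wang inequality when one domain shrinks to a point.
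\end{abstract}

\maketitle

\section{Introduction and Main Results}

The first eigenvalue of a domain sets the lowest frequency at which it vibrates and the rate at which it loses heat. A basic task of spectral geometry is to estimate this number sharply from a curvature bound and a measure of the size of the domain.

Cheng \cite{Cheng1,Cheng2} did this with the radius as the measure of size. In particular, if the sectional curvature is at most $\kappa$, the first Dirichlet eigenvalue of a ball within the injectivity radius is at least that of the ball of equal radius in constant curvature $\kappa$. Takeuchi \cite{Takeuchi} and Matei \cite{Matei} treated the $p$-Laplacian. For the Robin condition, Savo \cite{Savo} found sharp inradius estimates, and Li and Wang \cite{LW} proved both these estimates and Cheng's theorems for the Robin $p$-Laplacian.

Size can also be measured by volume or perimeter. For a positive Robin parameter, the Euclidean ball minimizes the eigenvalue at fixed volume \cite{Bossel,Daners,BD}. The proof rests on the isoperimetric inequality, which recent preprints establish in Cartan--Hadamard manifolds \cite{CGW,OpenAI,ADNR}. For a negative parameter the ball need not be extremal at fixed volume \cite{FK}. It is extremal at fixed perimeter among convex Euclidean domains \cite{BFNT,AGM} and, for $p=2$, among all Lipschitz Euclidean domains \cite{Zhao,Bucur}.

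In this paper we measure size by the diameter. We strengthen the upper curvature comparison \cite[Theorem 1.1(2)]{LW} by replacing the radius of an enclosing ball with half the diameter (Theorem \ref{A}), and we extend it to pairs of domains (Theorem \ref{B}).

Throughout, $M$ is a complete Riemannian manifold of dimension $n\ge2$, $1<p<\infty$, and $p'=p/(p-1)$. A \emph{domain} is a bounded connected open set $\Omega\subset M$ with smooth nonempty boundary, and $\nu$ is its outward unit normal. The first eigenvalue of
\begin{equation}
\begin{cases}
-\dv(|\nabla u|^{p-2}\nabla u)=\lambda|u|^{p-2}u&\text{in }\Omega,\\
|\nabla u|^{p-2}\partial_\nu u+\alpha|u|^{p-2}u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
is
\begin{equation}\label{rayleigh}
\lambda_p(\Omega,\alpha)=\inf_{0\ne u\in W^{1,p}(\Omega)}
\frac{\int_\Omega|\nabla u|^p+\alpha\int_{\partial\Omega}|u|^p}{\int_\Omega|u|^p}.
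\end{equation}
It has the sign of $\alpha$, and as $\alpha\to\infty$ it increases to the first Dirichlet eigenvalue $\lambda_p(\Omega,\infty)$. All Robin parameters below lie in $(-\infty,\infty]\setminus\{0\}$.

Put $D_\kappa=\pi/\sqrt\kappa$ for $\kappa>0$ and $D_\kappa=\infty$ otherwise. For $0<R<D_\kappa$, let $V(\kappa,R)$ be an open ball of radius $R$ in the $n$-dimensional model space of curvature $\kappa$. The result of Li and Wang is that
\begin{equation}\label{LWineq}
|\lambda_p(\Omega,\alpha)|\ge|\lambda_p(V(\kappa,R),\alpha)|
\end{equation}
whenever $\Omega\subset B_R(x_0)$, $R<\inj(x_0)$, and $\Sect\le\kappa$ on $B_R(x_0)$. (We put the curvature bound on the ball because the proof uses it along radial geodesics.)

We call a pair of domains $(\Omega_1,\Omega_2)$ \emph{$\kappa$-admissible} if no point of $\Omega_2$ is a cut point of a point of $\Omega_1$, and $\Sect\le\kappa$ along the minimizing geodesics from $\Omega_1$ to $\Omega_2$. If $M$ is simply connected and $\Sect\le\kappa\le0$, every pair is $\kappa$-admissible. Diameters are measured with the distance of $M$.

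\begin{theorem}\label{A}
Let $\Omega$ be a domain such that $(\Omega,\Omega)$ is $\kappa$-admissible, and suppose that $\diam\Omega\le2R\le D_\kappa$. Then
\begin{align*}
\lambda_p(\Omega,\alpha)&\ge\lambda_p(V(\kappa,R),\alpha)\quad\text{if }0<\alpha\le\infty,\\
\lambda_p(\Omega,\alpha)&\le\lambda_p(V(\kappa,R),\alpha)\quad\text{if }\alpha<0.
\end{align*}
Equality holds exactly when $\Omega$ is a geodesic ball isometric to $V(\kappa,R)$.
\end{theorem}

To our knowledge, in variable curvature this is new already for the Dirichlet Laplacian.

\begin{remark}
We prove the theorem for any continuous family of connecting geodesics of length at most $2R$, minimizing or not (Definition \ref{family}). When $2R\le D_\kappa$, the hypotheses of \eqref{LWineq} provide such a family (Lemma \ref{ball}), so in this form the theorem contains \eqref{LWineq} with no additional assumption. Some condition on the geodesics is necessary: removing a shrinking ball from a flat torus gives domains of bounded diameter with $\lambda_p(\Omega,\alpha)\to0$ for $0<\alpha<\infty$.
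\end{remark}

\begin{remark}
In $\R^n$ the case $\alpha>0$ follows from \cite{BD} and the classical isodiametric inequality. In variable curvature that route is closed, because the diameter bounds neither volume nor perimeter. For example, in $\mathbb H^2\times\R$ with $\kappa=0$, take a flat equilateral triangle of side $2R$ together with the ball of radius $R/2$ about its center, and approximate this set by a domain of diameter at most $2R$. Its circumradius is about $2R/\sqrt3$, and its volume and perimeter grow exponentially in $R$. At the endpoint $2R=D_\kappa$, where the model is a hemisphere, the inequality for $p=2$ and $\alpha=\infty$ follows from a theorem of Croke \cite{Croke}.
\end{remark}

The second result says that two domains whose eigenvalues are no larger in absolute value than those of two model balls contain points as far apart as the sum of the radii.

\begin{theorem}\label{B}
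Let $(\Omega_1,\Omega_2)$ be $\kappa$-admissible, and suppose that
\[
D:=\sup\{d(x,y):x\in\Omega_1,\ y\in\Omega_2\}<D_\kappa .
\]
Let $\alpha_1,\alpha_2$ be Robin parameters, not both negative. If $R_1,R_2\in(0,D_\kappa)$ satisfy
\[
|\lambda_p(\Omega_i,\alpha_i)|\le|\lambda_p(V(\kappa,R_i),\alpha_i)|,\qquad i=1,2,
\]
then $R_1+R_2\le D$.
\end{theorem}

\begin{remark}
Concentric balls in the model space give equality for all radii with $R_1+R_2<D_\kappa$. Taking $\Omega_2=B_\varepsilon(x_0)$, $\alpha_2=\infty$ and letting $\varepsilon\to0$ recovers \eqref{LWineq}, for both signs of $\alpha$ and all $R<D_\kappa$. For volumes in constant curvature, an analogous inequality is proved in \cite{Bezdek}. We have not been able to decide whether Theorem \ref{B} holds in general when both parameters are negative.
\end{remark}

The proof of \eqref{LWineq} in \cite{LW} transplants the model eigenfunction about $x_0$. We have no center to use. Instead, with $w=\mp\log u$, we maximize $s\,d(x,y)-w(x)-w(y)$ for each slope $s$, and derive a differential inequality in $s$ for the distance between the maximizing points. Two-point arguments for eigenvalues are familiar under lower Ricci bounds \cite{AC}, as are the related couplings \cite{Kendall}. There the two points are moved sideways in parallel, whereas we move them in opposite directions. Our use of a Legendre-type transform is related to the Euclidean convexity and Brunn--Minkowski arguments of \cite{ALL,CCS}.

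Section 2 describes the radial models, and Section 3 proves the two-point comparison principle. Sections 4 and 5 derive the inequalities of Theorems \ref{A} and \ref{B} from it. Section 6 treats equality in Theorem \ref{A}.

\section{Properties of the Radial Models}

Fix $\kappa$. Let $\sn$ solve $\sn''+\kappa\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$. Put $\ct=\sn'/\sn$, so that $\ct'=-1/\sn^2$. We write $f\asymp g$ if $f/g$ lies between two positive constants. Where a $C^2$ function $w$ has nonzero gradient, set
\[
N(w)=\frac{\nabla^2w(\nabla w,\nabla w)}{|\nabla w|^2},\qquad T(w)=\Delta w-N(w).
\]

We use the following standard facts \cite{Le,Lieberman,Vazquez,LW}. The eigenvalue $\lambda_p(\Omega,\alpha)$ is simple. Its eigenfunction $u$ has H\"older continuous gradient on $\overline\Omega$, can be taken positive in $\Omega$, and is smooth in $\Omega$ wherever $\nabla u\ne0$. If $\alpha$ is finite, the boundary condition holds pointwise, and Hopf's lemma gives $u>0$ on $\overline\Omega$.

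To treat both signs together, put
\[
\sigma=\operatorname{sgn}\alpha,\qquad\beta=|\alpha|^{1/(p-1)},\qquad
\mu=|\lambda_p(\Omega,\alpha)|,\qquad w=-\sigma\log u .
\]
Then $\Delta_pw=\mu+\sigma(p-1)|\nabla w|^p$. Away from critical points this reads
\begin{equation}\label{weq}
(p-1)N(w)+T(w)=\mu|\nabla w|^{2-p}+\sigma(p-1)|\nabla w|^2 .
\end{equation}
If $\alpha=\infty$, then $w\to\infty$ at $\partial\Omega$. Otherwise $|\nabla w|^{p-2}\partial_\nu w=|\alpha|$ on $\partial\Omega$, and hence
\begin{equation}\label{wbd}
\partial_\nu w>0\quad\text{and}\quad|\nabla w|\ge\beta\qquad\text{on }\partial\Omega .
\end{equation}

Let $0<R<D_\kappa$ and $\bar\mu=|\lambda_p(V(\kappa,R),\alpha)|$. By simplicity, the positive eigenfunction of $V(\kappa,R)$ is a function $\varphi(t)$ of the distance $t$ to the center. Normalize $\varphi(0)=1$, and put $W=-\sigma\log\varphi$ and $q=|W'|^{p-2}W'$. The monotonicity below is a strict form of \cite[Proposition 2.1]{LW}.

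\begin{prop}\label{model}
\begin{enumerate}
\item The function $q$ is smooth and positive on $(0,R)$, with $q(0)=0$ and $q(R-)=|\alpha|$, and
\begin{equation}\label{riccati}
q'+(n-1)\ct(t)\,q=\bar\mu+\sigma(p-1)q^{p'} .
\end{equation}
\item We have $q'>0$ on $(0,R)$, and $q/q'$ is bounded near $R$.
\item If $\alpha$ is finite, then on $(0,R]$ the function $q$ is smooth, $q'\asymp1$, and
\[
\frac{q}{q'\sn^2}=\frac1t+O(1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1). Integrating the radial eigenvalue equation gives
\[
q(t)=\bar\mu\,\sn^{1-n}(t)\,\varphi^{1-p}(t)\int_0^t\sn^{n-1}\varphi^{p-1}.
\]
This yields positivity, the value at $0$ and \eqref{riccati}, hence smoothness. With the boundary condition it also gives the limit at $R$.

(2). Differentiating \eqref{riccati} gives
\[
q''+bq'=\frac{(n-1)q}{\sn^2}>0,\qquad b=(n-1)\ct-\sigma p\,q^{1/(p-1)}.
\]
Thus $q'\exp(\int b)$ is increasing. By (1), $q'$ is positive at points arbitrarily close to $0$, so it is positive on $(0,R)$. If $\alpha$ is finite, then $q$ is smooth up to $R$ and the same argument gives $q'(R)>0$. If $\alpha=\infty$, then $q\to\infty$ at $R$, and \eqref{riccati} gives $q'/q\to\infty$.

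(3). The formula in (1) gives $q=\bar\mu t/n+O(t^2)$, and then \eqref{riccati} gives $q'=\bar\mu/n+O(t)$. Since $q'>0$ on $(0,R]$, the claims follow.
\end{proof}

Consequently $W':(0,R)\to(0,\beta)$ is an increasing diffeomorphism. Define, for $0<s<\beta$,
\begin{equation}\label{rtheta}
r(s)=(W')^{-1}(s),\qquad\theta(s)=\frac{(p-1)\sn^2(r(s))}{r'(s)^2}.
\end{equation}
On the model ball, at a point where the slope is $s$, we have $N=1/r'$ and $T=(n-1)s\ct(r)$. Subtract equation \eqref{weq} for the model ball from the same equation for $\Omega$. At each point of $\Omega$ where $s=|\nabla w|\in(0,\beta)$, we obtain
\begin{equation}\label{difference}
\theta r'\big(r'N(w)-1\big)+\sn^2(r)\big(T(w)-(n-1)s\ct(r)\big)=(\mu-\bar\mu)s^{2-p}\sn^2(r).
\end{equation}

\section{A Two-Point Comparison Principle}

We identify $\eta\in TM$ with the geodesic $t\mapsto\exp(t\eta)$, $-1\le t\le1$. It has length $2|\eta|$, its midpoint is the base point of $\eta$, and its endpoints are
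\[
\Psi(\eta)=(\exp(-\eta),\exp\eta).
\]

\begin{definition}\label{family}
A \emph{$\kappa$-family} from $\Omega_1$ to $\Omega_2$ is a continuous map $\xi:\Omega_1\times\Omega_2\to TM$ such that $\Psi\circ\xi$ is the identity, the length $\ell=2|\xi|$ is everywhere less than $D_\kappa$, and $\Sect\le\kappa$ along each geodesic $\xi(x,y)$. A \emph{$\kappa$-family on $\Omega$} is one from $\Omega$ to $\Omega$ with $\xi(x,x)=0$ for all $x$.
\end{definition}

In Theorems \ref{A} and \ref{B} the minimizing geodesics form such families. For Theorem \ref{A}, note that each of them can be prolonged as a minimizing geodesic, so $d<2R$ on $\Omega\times\Omega$.

If $Y$ is a vector field along a unit speed geodesic of length $0<\ell<D_\kappa$, and $Y$ vanishes at both ends, Wirtinger's inequality gives
\begin{equation}\label{wirtinger}
\int_0^\ell\big(|Y'|^2-\kappa|Y|^2\big)>0\quad\text{unless }Y\equiv0 .
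\end{equation}
So if $\Sect\le\kappa$ along the geodesic, its endpoints are not conjugate, and $\Psi$ is a local diffeomorphism there. The latter also holds at zero vectors.

\begin{lemma}\label{open}
Let $\xi$ be a $\kappa$-family and let $\cG=\xi(\Omega_1\times\Omega_2)$.
\begin{enumerate}
\item The set $\cG$ is open in $TM$ and closed in $\Psi^{-1}(\Omega_1\times\Omega_2)$. The map $\Psi:\cG\to\Omega_1\times\Omega_2$ is a diffeomorphism.
\item The function $\ell$ is smooth where it is positive. It extends continuously to $\overline\Omega_1\times\overline\Omega_2$ and is $1$-Lipschitz in each variable for the inner distances.
\item A $\kappa$-family on $\Omega$ contains every geodesic segment that lies in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity, $\xi$ agrees locally with a local inverse of $\Psi$. Also, $\cG$ is the set where $\xi(\Psi(\eta))=\eta$. This proves (1). The first variation formula gives $|\nabla_x\ell|=|\nabla_y\ell|=1$ where $\ell>0$, and (2) follows because the boundaries are smooth. If the segment $\eta$ lies in $\Omega$, the path $t\eta$, $0\le t\le1$, starts in $\cG$ and stays in $\Psi^{-1}(\Omega\times\Omega)$. Hence (3) follows from (1).
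\end{proof}

\begin{lemma}\label{ball}
Suppose that $\Omega\subset B=B_R(x_0)$, where $R\le\inj(x_0)$, $2R\le D_\kappa$, and $\Sect\le\kappa$ on $B$. Then there is a $\kappa$-family on $\Omega$ with $\ell<2R$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset TM$ be the open set of geodesics that lie in $B$ and have length less than $2R$. On $\mathcal U$ the map $\Psi$ is a local diffeomorphism. Given $x=\exp_{x_0}a$ and $y=\exp_{x_0}b$ with $|a|,|b|<R$, lift the path $(\exp_{x_0}ta,\exp_{x_0}tb)$ to $\mathcal U$, starting at the zero vector at $x_0$.

By the first variation formula, the lifted geodesics have length at most $|a|+|b|$. By Hessian comparison, $d(x_0,\cdot)^2$ is convex on $B$, so they stay within distance $\max\{|a|,|b|\}$ of $x_0$. The lift therefore remains in a compact subset of $\mathcal U$ and exists up to $t=1$. Its endpoint $\xi(x,y)$ depends continuously on $(x,y)$ and vanishes when $x=y$.
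\end{proof}

The next lemma takes the place of the Laplace comparison theorem. For $a,b>0$ and $0<\ell<D_\kappa$, let $f$ solve $f''+\kappa f=0$ with $f(0)=-a$ and $f(\ell)=b$. Put
\[
I(\ell;a,b)=\int_0^\ell(f'^2-\kappa f^2)=\big[ff'\big]_0^\ell=\frac{(a^2+b^2)\sn'(\ell)+2ab}{\sn(\ell)}.
\]
Direct computation gives
\begin{equation}\label{Iprop}
\partial_\ell I=-\frac{a^2+b^2+2ab\sn'(\ell)}{\sn^2(\ell)}<0,\qquad I(\ell;a,a)=2a^2\ct(\ell/2).
\end{equation}
The choice $f(t)=\sn(t-r_1)$ shows that
\begin{equation}\label{Isplit}
I(r_1+r_2;\sn(r_1),\sn(r_2))=\sn^2(r_1)\ct(r_1)+\sn^2(r_2)\ct(r_2).
\end{equation}

\begin{lemma}\label{hessian}
Let $\gamma:[0,\ell]\to M$ be a nonconstant geodesic of a $\kappa$-family, parametrized by arc length. Let $E$ be a parallel unit normal field along $\gamma$, and let $X=(-aE(0),bE(\ell))$. Then $d\ell(X)=0$, and the Hessian of $\ell$ in the product metric satisfies
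\[
\nabla^2\ell(X,X)\ge I(\ell;a,b).
\]
If equality holds, then $fE$ is a Jacobi field.
\end{lemma}

\begin{proof}
Let $J$ be the Jacobi field with boundary values $X$. It is normal to $\gamma$. Moving the endpoints along geodesics, we get from the variation formulas that $d\ell(X)=0$ and
\[
\nabla^2\ell(X,X)=\int_0^\ell\big(|J'|^2-\langle\operatorname{Rm}(J,\gamma')\gamma',J\rangle\big)
\ge\int_0^\ell\big(|J'|^2-\kappa|J|^2\big).
\]
Write $J=fE+Y$, so that $Y$ vanishes at both ends. Since $f''+\kappa f=0$, the last integral equals $I(\ell;a,b)+\int_0^\ell(|Y'|^2-\kappa|Y|^2)$. Now apply \eqref{wirtinger}.
\end{proof}

\begin{theorem}\label{twopoint}
Fix a $\kappa$-family from $\Omega_1$ to $\Omega_2$. Let $0<\beta\le\infty$, and let $r_1,r_2,\theta$ be smooth positive functions on $(0,\beta)$ with
\[
r_i'>0,\qquad r_i(0+)=0,\qquad L:=r_1+r_2<D_\kappa .
\]
For $i=1,2$, let $w_i\in C^1(\Omega_i)$ be of class $C^2$ away from its critical points. Assume that either $w_i\to\infty$ at $\partial\Omega_i$, or $w_i$ belongs to $C^1(\overline\Omega_i)$ and satisfies \eqref{wbd}. Assume also that wherever $s=|\nabla w_i|\in(0,\beta)$,
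\begin{equation}\label{super}
\theta r_i'\big(r_i'N(w_i)-1\big)+\sn^2(r_i)\big(T(w_i)-(n-1)s\ct(r_i)\big)\le0 .
\end{equation}
For $0\le s<\beta$ put
\begin{equation}\label{hdef}
h(s)=\max_{\overline\Omega_1\times\overline\Omega_2}\big(s\,\ell(x,y)-w_1(x)-w_2(y)\big),
\end{equation}
and let $m(s)$ be the value of $\ell$ at some maximizer. Then the following hold.
\begin{enumerate}
\item For $0<s<\beta$, every maximizer lies in $\Omega_1\times\Omega_2$ and has $\ell>0$.
\item The function $m$ is nondecreasing, and $h(s)=h(0)+\int_0^sm$. With $I_s=I(\,\cdot\,;\sn(r_1(s)),\sn(r_2(s)))$, we have for almost every $s$
\begin{equation}\label{ode}
m'-L'\ge\frac{(n-1)s}{\theta}\big(I_s(m)-I_s(L)\big).
\end{equation}
This inequality is strict if \eqref{super} is always strict.
\item We have $m\ge L$ on $(0,\beta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1). The maximum exists by compactness and upper semicontinuity. Suppose that a maximizer $(x,y)$ has $x\in\partial\Omega_1$. Then $w_1$ satisfies \eqref{wbd}, so $-\nabla w_1(x)$ points strictly into $\Omega_1$. Moving $x$ a distance $t$ in this direction lowers $w_1$ by at least $\beta t+o(t)$, and lowers $s\ell$ by at most $st$. Since $s<\beta$, this contradicts maximality. The same argument applies to $y$.

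If $\ell(x,y)=0$, then $x=y$, and all small $\eta\in T_xM$ lie in $\cG$. The average of the function in \eqref{hdef} over the two pairs $\Psi(\pm\eta)$ is $h(s)+2s|\eta|+o(|\eta|)$. This is again a contradiction.

(2). The function $h$ is convex and Lipschitz, and $m(s)$ is a subgradient at $s$. This gives the first two claims. Fix $s>0$ at which $m$ is differentiable, so that
\[
h(s+\varepsilon)=h(s)+\varepsilon m+\tfrac12\varepsilon^2m'+o(\varepsilon^2).
\]
Let $(x,y)$ be the chosen maximizer, and let $\gamma:[0,m]\to M$ be its geodesic. The first order conditions are
\[
\nabla w_1(x)=-s\gamma'(0),\qquad\nabla w_2(y)=s\gamma'(m).
\]
Thus $w_1$ and $w_2$ are $C^2$ near these points, and \eqref{super} holds at both with the same $s$. Write $N_i,T_i$ for the values of $N(w_i),T(w_i)$ there.

Prolong $\gamma$ by $\varepsilon r_1'$ beyond $x$ and by $\varepsilon r_2'$ beyond $y$. For small $\varepsilon$ the new geodesic is still in $\cG$. Testing $h(s+\varepsilon)$ with its endpoints gives
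\[
h(s+\varepsilon)\ge(s+\varepsilon)(m+\varepsilon L')-w_1(x)-w_2(y)-s\varepsilon L'
-\frac{\varepsilon^2}2\sum_ir_i'^2N_i+o(\varepsilon^2).
\]
Hence $m'\ge2L'-\sum_ir_i'^2N_i$. By \eqref{super},
\begin{equation}\label{radial}
\theta(m'-L')\ge-\sum_i\theta r_i'(r_i'N_i-1)\ge\sum_i\sn^2(r_i)\big(T_i-(n-1)s\ct(r_i)\big).
\end{equation}

Next let $E_1,\dots,E_{n-1}$ be parallel orthonormal fields normal to $\gamma$. Apply the second derivative test at $(x,y)$ in the directions
\[
\big(-\sn(r_1)E_j(0),\ \sn(r_2)E_j(m)\big),
\]
and sum over $j$. Lemma \ref{hessian} gives
\[
\sn^2(r_1)T_1+\sn^2(r_2)T_2\ge(n-1)s\,I_s(m).
\]
Together with \eqref{radial} and \eqref{Isplit}, this proves \eqref{ode} and its strict version.

(3). Put $\delta=m-L$. Since $m$ is nondecreasing, the distributional derivative of $\delta$ is at least its almost everywhere derivative $\delta'$. Suppose that $\delta(s_1)<0$, and let
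\[
s_0=\sup\big(\{0\}\cup\{s\in(0,s_1):\delta(s)\ge0\}\big).
\]
With $L(0)=0$, monotonicity gives $m(s)\ge L(s_0)$ for $s\ge s_0$. So $s_0<s_1$ and $\delta(s_0+)\ge0$. On $(s_0,s_1)$ we have $m<L$, so \eqref{ode} and \eqref{Iprop} give $\delta'\ge0$ almost everywhere there. Therefore $\delta(s_1)\ge0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{A}}

Here and in Section 6 we assume only that $2R\le D_\kappa$ and that there is a $\kappa$-family on $\Omega$ with $\ell\le2R$. Since $\cG$ is open, in fact $\ell<2R$ on $\Omega\times\Omega$. In the notation of Section 2, both inequalities of Theorem \ref{A} say that $\mu\ge\bar\mu$.

\begin{proof}[Proof of the inequalities in Theorem \ref{A}]
Suppose that $\mu\le\bar\mu$. We show that $\mu=\bar\mu$. By \eqref{difference}, Theorem \ref{twopoint} applies with $w_1=w_2=w$, $r_1=r_2=r$, and $r,\theta$ as in \eqref{rtheta}. Hence $\delta=m-2r$ satisfies
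\[
0\le\delta\le2R-2r,
\]
and $\delta(s)\to0$ as $s\to\beta$.

Because $2R\le D_\kappa$, the function $\sn$ is increasing on $[0,R]$. So \eqref{ode} and \eqref{Iprop} give, almost everywhere,
\[
\delta'\ge\frac{2(n-1)s\,r'^2}{p-1}\big(\ct(m/2)-\ct(r)\big)\ge-K\delta,
\qquad K=\frac{(n-1)s\,r'^2}{(p-1)\sn^2(r)}.
\]
Substitute $s=W'(t)$ and use $q'/q=(p-1)W''/W'$. For $0<s_0<\beta$, Proposition \ref{model}(2) gives
\[
\int_{s_0}^\beta K\,ds=(n-1)\int_{r(s_0)}^R\frac{q}{q'\sn^2}\,dt<\infty .
\]
The distributional derivative of $\delta$ is at least $\delta'$, so $\delta(s)\exp(-\int_s^\beta K)$ is nondecreasing. It is also nonnegative and tends to $0$ as $s\to\beta$. It therefore vanishes, that is,
\begin{equation}\label{equal}
m(s)=2r(s)\qquad\text{for }0<s<\beta .
\end{equation}
Both sides of \eqref{ode} are then zero. If $\mu<\bar\mu$, then \eqref{difference} would make \eqref{ode} strict. Hence $\mu=\bar\mu$.
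\end{proof}

\section{Proof of Theorem \ref{B}}

Theorem \ref{twopoint} requires the same function $\theta$ on both domains, while two different model balls generally give different functions in \eqref{rtheta}. We get around this by changing the operator on a domain whose Robin parameter is positive. The use of Young's inequality below is the familiar step in the vector field form of Barta's inequality; compare \cite{BM,BD}.

\begin{prop}\label{change}
Let $0<\alpha<\infty$, and let $a$ be a smooth function on $(0,\infty)$ with $a(0+)=0$ and $a'(s)\asymp s^{p-2}$. For every domain $\Omega$ there is $w\in C^1(\overline\Omega)$, of class $C^2$ in $\Omega$ away from its critical points, with the following properties. On $\partial\Omega$ we have $\partial_\nu w>0$ and $a(|\nabla w|)\ge\alpha$. At points of $\Omega$ where $s=|\nabla w|>0$,
\[
a'(s)N(w)+\frac{a(s)}sT(w)\le\lambda_p(\Omega,\alpha)+(p-1)a(s)^{p'} .
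\]
\end{prop}

\begin{proof}
Let $\lambda=\lambda_p(\Omega,\alpha)$, and let $u$ be the eigenfunction, which is positive on $\overline\Omega$. Put $\mathcal A(s)=\int_0^sa$, so that $\mathcal A(s)\asymp s^p$. On $W^{1,p}(\Omega)$ consider the convex functional
\[
w\longmapsto\int_\Omega u^p\mathcal A(|\nabla w|)+\int_\Omega\big(\lambda u^p-|\nabla u|^p\big)w-\alpha\int_{\partial\Omega}u^pw .
\]
Since $u$ attains the infimum in \eqref{rayleigh}, adding a constant to $w$ does not change the value. On functions of mean zero the functional is coercive, by the Poincar\'e and trace inequalities. So it has a minimizer $w$. With $A(v)=a(|v|)v/|v|$ and $A(0)=0$, the minimizer is a weak solution of
\begin{equation}\label{aux}
\begin{cases}
\dv\big(u^pA(\nabla w)\big)=\lambda u^p-|\nabla u|^p&\text{in }\Omega,\\
\langle A(\nabla w),\nu\rangle=\alpha&\text{on }\partial\Omega .
\end{cases}
\end{equation}

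The eigenvalues of $DA(v)$ are $a'(|v|)$ and $a(|v|)/|v|$, both comparable to $|v|^{p-2}$. The weight $u^p$ is positive with H\"older continuous gradient, and the right side is H\"older continuous. Thus $w$ is bounded by Moser iteration, and Lieberman's theorem for conormal problems with these structure conditions \cite[Theorem 2]{Lieberman} shows that $\nabla w$ is H\"older continuous on $\overline\Omega$. The boundary condition then holds pointwise, which gives the claims on $\partial\Omega$.

Near an interior point with $\nabla w\ne0$ the equation is uniformly elliptic, so $w$ is $C^2$ there by difference quotients and Schauder theory. At such a point, \eqref{aux} and Young's inequality give
\[
\dv A(\nabla w)=\lambda-|\nabla\log u|^p-p\langle\nabla\log u,A(\nabla w)\rangle
\le\lambda+(p-1)|A(\nabla w)|^{p'} .
\]
The left side equals $a'(s)N(w)+a(s)T(w)/s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
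By symmetry, assume that $\alpha_2>0$. Suppose first that both parameters are finite. Let $q_i$ be the function of Proposition \ref{model} for $V(\kappa,R_i)$ and $\alpha_i$.

On $\Omega_1$, let $w_1$ and $\beta=|\alpha_1|^{1/(p-1)}$ be as in Section 2. Let $r_1$ and $\theta$ be given by \eqref{rtheta} for the first model ball, so that $q_1(r_1(s))=s^{p-1}$. Then \eqref{wbd} holds, and \eqref{difference} gives \eqref{super} for $i=1$.

To choose $r_2$, put
\[
G_i(t)=\int_t^{R_i}\frac{q_i}{q_i'\sn^2},\qquad0<t\le R_i .
\]
By Proposition \ref{model}(3), $G_i(t)=-\log t+O(1)$ and $-G_i'(t)\asymp1/t$. Hence $\chi=G_2^{-1}\circ G_1$ is an increasing diffeomorphism from $(0,R_1]$ onto $(0,R_2]$, with $\chi(t)\asymp t$ and $\chi'\asymp1$. Set $r_2=\chi\circ r_1$. Differentiating $G_2(r_2)=G_1(r_1)$ gives
\begin{equation}\label{match}
\frac{q_2(r_2)\,r_2'}{q_2'(r_2)\sn^2(r_2)}
=\frac{q_1(r_1)\,r_1'}{q_1'(r_1)\sn^2(r_1)}
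=\frac{s\,r_1'^2}{(p-1)\sn^2(r_1)}=\frac s\theta .
\end{equation}

The function $\Phi=q_2\circ\chi\circ q_1^{-1}$ maps $(0,|\alpha_1|]$ onto $(0,\alpha_2]$ and has $\Phi'\asymp1$. Extend it smoothly to $(0,\infty)$, keeping $\Phi'\asymp1$, and put $a(s)=\Phi(s^{p-1})$. Then $a'\asymp s^{p-2}$, $a(\beta)=\alpha_2$, and $a=q_2\circ r_2$ on $(0,\beta)$.

Let $w_2$ be the function given by Proposition \ref{change} for $\Omega_2$, $\alpha_2$ and this $a$. It satisfies \eqref{wbd}. Wherever $s=|\nabla w_2|\in(0,\beta)$, the eigenvalue hypothesis and \eqref{riccati} give
\[
q_2'(r_2)\,r_2'\,N(w_2)+\frac{q_2(r_2)}s\,T(w_2)\le q_2'(r_2)+(n-1)\ct(r_2)\,q_2(r_2).
\]
Multiplying by $s\sn^2(r_2)/q_2(r_2)$ and using \eqref{match}, we obtain \eqref{super} for $i=2$, with the same $\theta$.

Now apply Theorem \ref{twopoint}(3) on the largest interval $(0,\beta')\subset(0,\beta)$ on which $r_1+r_2<D_\kappa$. It gives $D\ge\min\{R_1+R_2,D_\kappa\}$. Since $D<D_\kappa$, we conclude that $R_1+R_2\le D$.

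If some $\alpha_i=\infty$, take any $R_i'<R_i$. The Dirichlet eigenvalue of a ball is strictly decreasing in the radius, so for all large finite $\alpha$,
\[
\lambda_p(\Omega_i,\alpha)\le\lambda_p(\Omega_i,\infty)\le\lambda_p(V(\kappa,R_i),\infty)<\lambda_p(V(\kappa,R_i'),\alpha).
\]
Apply the finite case and let $R_i'\to R_i$.
\end{proof}

\section{Equality Case in Theorem \ref{A}}

We use Bony's maximum principle \cite{Bony} in the following form.

\begin{lemma}\label{bony}
On a Riemannian manifold, let $X_1,\dots,X_k$ be smooth vector fields. Let $Z\ge0$ be a smooth function with
\[
\cL Z:=\sum_j\nabla^2Z(X_j,X_j)\le C|\nabla Z| .
\]
Let $Y$ be a smooth vector field which, at every zero of $Z$, lies in the span of the $X_j$. Then an integral curve of $Y$ that meets $\{Z=0\}$ stays in this set.
\end{lemma}

\begin{proof}
Work in a chart. By \cite[Th\'eor\`eme 2.1]{Bony}, a closed set is invariant under a Lipschitz vector field that is orthogonal to all its exterior normals. So let a closed Euclidean ball with center $c$ and radius $\rho$ meet $\{Z=0\}$ only at a boundary point $z_0$. It suffices to show that $X_j(z_0)\cdot(z_0-c)=0$ for all $j$.

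Otherwise, for large $\tau$ the function $v(z)=e^{-\tau|z-c|^2}-e^{-\tau\rho^2}$ satisfies $\cL v>C|\nabla v|$ on a small ball about $z_0$. For small $\varepsilon>0$, the function $Z-\varepsilon v$ is positive on the boundary of this small ball and vanishes at $z_0$. At an interior minimum, $\nabla Z=\varepsilon\nabla v$ and $\cL Z\ge\varepsilon\cL v>C|\nabla Z|$, a contradiction.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem \ref{A}]
A domain isometric to $V(\kappa,R)$ clearly gives equality. Conversely, suppose that $\mu=\bar\mu$, and normalize $\min w=0$.

\emph{Step 1: a two-point function.} By \eqref{equal},
\[
h(s)=2\int_0^sr=2s\,r(s)-2W(r(s)).
\]
On the subset $\{0<\ell<2R\}$ of $\overline\Omega\times\overline\Omega$, put $t=\ell/2$, $s=W'(t)$, and
\[
Z(x,y)=w(x)+w(y)-2W(t)=h(s)-\big(s\ell-w(x)-w(y)\big).
\]
Then $Z\ge0$. By Theorem \ref{twopoint}(1), all zeros of $Z$ lie in $\Omega\times\Omega$. By \eqref{equal}, zeros exist. Through $\Psi$ we also regard $Z$ as a function on the nonzero vectors of $\cG$.

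\emph{Step 2: a differential inequality.} Parametrize the geodesic from $x$ to $y$ by arc length as $\gamma:[-t,t]\to M$. Then
\begin{equation}\label{gradZ}
\nabla_xZ=\nabla w(x)+s\gamma'(-t),\qquad\nabla_yZ=\nabla w(y)-s\gamma'(t).
\end{equation}
At a zero of $Z$, both gradients of $w$ have length $s>0$, so $Z$ is smooth nearby. In a small neighborhood of a zero, choose parallel orthonormal frames $E_1,\dots,E_{n-1},E_n=\gamma'$ that depend smoothly on $(x,y)$. Put
\[
X_j=(-E_j(-t),E_j(t))\quad(j<n),\qquad X_n=\sqrt{p-1}\,(-\gamma'(-t),\gamma'(t)),
\]
and let $\cL$ be the corresponding operator in Lemma \ref{bony}. Write $F(s)=\bar\mu s^{2-p}+\sigma(p-1)s^2$.

The quantity $\cL(w(x)+w(y))$ is the sum of $\Delta w+(p-2)\nabla^2w(\gamma',\gamma')$ over the two endpoints. By \eqref{weq} and \eqref{gradZ}, it equals $2F(s)+O(|\nabla Z|)$. On the other hand, $\nabla^2\ell(X_n,X_n)=0$, so
\[
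\cL\big(2W(\ell/2)\big)=2(p-1)W''(t)+s\sum_{j<n}\nabla^2\ell(X_j,X_j).
\]
The model equation is $(p-1)W''(t)+(n-1)s\ct(t)=F(s)$. Therefore
\begin{equation}\label{LZ}
\cL Z\le C|\nabla Z|-s\sum_{j<n}\big(\nabla^2\ell(X_j,X_j)-2\ct(t)\big).
\end{equation}
Each term of the sum is nonnegative, by Lemma \ref{hessian} and \eqref{Iprop}.

At a zero of $Z$ we have $\nabla Z=0$ and $\cL Z\ge0$, so every term of the sum vanishes. By the equality case of Lemma \ref{hessian},
\begin{equation}\label{jacobi}
\tau\longmapsto\sn(\tau)E_j(\tau)\quad\text{is a Jacobi field on }[-t,t]\text{ for each }j<n .
\end{equation}
Thus, at a zero of $Z$, the Jacobi fields with boundary values $X_1,\dots,X_{n-1}$ vanish at the midpoint of $\gamma$. So does the one for $X_n$, which is a multiple of $\tau\gamma'(\tau)$. Viewed on $\cG\subset TM$, the $n$ independent vectors $X_j$ therefore span the tangent space to the fiber of $TM$ at every zero of $Z$.

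\emph{Step 3: propagation.} Let $o$ be the midpoint of a geodesic at which $Z$ vanishes, and put
\[
S=\{\eta\in\cG\cap T_oM:\eta\ne0,\ Z(\eta)=0\}.
\]
This is a nonempty subset of the punctured ball $\{0<|\eta|<R\}$ in $T_oM$. By \eqref{LZ} and Step 2, Lemma \ref{bony} applies locally to every smooth vector field tangent to the fibers. Hence $S$ is open in $T_oM$.

Suppose that $\eta_k\in S$ converges to $\eta$ with $0<|\eta|<R$. By continuity, $\ell=2|\eta|$ and $Z=0$ at $\Psi(\eta)\in\overline\Omega\times\overline\Omega$. Step 1 shows that $\Psi(\eta)\in\Omega\times\Omega$, and Lemma \ref{open}(1) gives $\eta\in S$. The punctured ball is connected because $n\ge2$, so $S$ is all of it.

\emph{Step 4: identification of $\Omega$.} Let $\mathbb B=\{\eta\in T_oM:|\eta|<R\}$. By Step 3, $\exp_o(\mathbb B\setminus\{0\})\subset\Omega$. Since $\partial\Omega$ has no isolated points, also $o\in\Omega$. Moreover \eqref{jacobi} holds along every geodesic through $o$, so
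\[
\exp_o^*g=d\tau^2+\sn^2(\tau)\,g_{S^{n-1}}\qquad\text{on }\mathbb B .
\]
For $\eta\in\mathbb B$, the radial segment from $o$ to $\exp_o\eta$ lies in $\Omega$, so it belongs to the family by Lemma \ref{open}(3). The family has only one geodesic with given endpoints. Hence $\exp_o$ is injective on $\mathbb B$, and $B_R(o)=\exp_o(\mathbb B)$ is isometric to $V(\kappa,R)$.

Finally, suppose that $\exp_o(Re)\in\Omega$ for some unit vector $e$. Then $\exp_o(\tau e)\in\Omega$ for $-R<\tau<R+\varepsilon$ and some $\varepsilon>0$. So $\Omega$ contains a geodesic segment of length $2R$, which contradicts Lemma \ref{open}(3) and $\ell<2R$. Thus $B_R(o)$ is both open and closed in $\Omega$, and $\Omega=B_R(o)$.
\end{proof}

\end{document}
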